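# Markov processes near a hyperbolic fixed point: the random fluid limit with relative error, up to times o(N)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turner proved that a planar Markov process with fluctuations of order $N^{-1/2}$, started on the stable manifold of a saddle, follows a stable orbit plus an unstable orbit of Gaussian amplitude, until its typical exit time of order $\log N$. We prove this description in every dimension and for every hyperbolic equilibrium. We also show that it holds with vanishing *relative* error on the rare event of survival until a much later time $T$. For smooth models whose noise reaches the unstable directions, the range is $T=o(N)$, and this is optimal. As a consequence we prove Mikami's 1995 conjecture on long exit times, for jump processes as well as diffusions.

## 1. Previous results

Put $\varepsilon=N^{-1/2}$. Turner [15, Theorems 5.3 and 6.2] considers planar jump processes and diffusions whose limiting drift has linear part $\operatorname{diag}(-\mu,\lambda)$. She proves that
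$$X_t=\bar x_0e^{-\mu t}(e_1+o(1))+\varepsilon Ze^{\lambda t}(e_2+o(1)),\qquad s\le t\le\tfrac1{2\lambda}\log N-s, \tag{1.1}$$
as $s,N\to\infty$, with $Z$ Gaussian, and that $X$ then follows the unstable manifold. The proof uses a $C^1$ linearization of the saddle, which need not exist in dimension three or more.

For diffusions, the typical exit time $\tau$ and exit point were studied by Kifer [12], Day [9], Bakhtin [2, 3], Almada Monter and Bakhtin [1] (planar resonances), and Bakhtin and Pajor-Gyulai [7] (a Jordan block).

For atypically long stays, Mikami [13, Conjecture 1.5; see 4, §1] conjectured that
$$\frac{\log\mathbb P(\tau>\alpha\log\varepsilon^{-1})}{\log\varepsilon}\longrightarrow\sum_j(\alpha\operatorname{Re}\lambda_j-1)_+ , \tag{1.2}$$
where the $\lambda_j$ are the eigenvalues at the equilibrium. He proved this in dimension one. The strongest later results I know are the following.

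- Bakhtin and Pajor-Gyulai [8] found the prefactor in dimension one.
- Bakhtin and Chen [4, 5] obtained sharp asymptotics at a *repelling* equilibrium with distinct real eigenvalues, assuming a $C^5$ linearizing conjugacy.
- Bakhtin, Chen and Pajor-Gyulai [6] proved local limit theorems at *planar* saddles.

These results concern elliptic diffusions at times of order $\log N$.

**What is new here.** We allow saddles of any dimension, resonances, complex eigenvalues, Jordan blocks, jumps and degenerate noise. We prove (1.2) in this generality, obtain the sharp asymptotics, and describe the whole conditioned path. The time range grows from $O(\log N)$ to the optimal $o(N)$. Unlike [4], we do not give a rate for the relative error.

## 2. Setting and results

### The flow

Let $D\subset\mathbb R^d$ be a bounded open set containing $0$. Let $b$ be a $C^2$ vector field with flow $\phi_t$ and $b(0)=0$. Only values near $\bar D$ matter, so we take $b$ compactly supported.

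Assume that $B=Db(0)$ has no eigenvalue on the imaginary axis, and that $0$ is the only complete orbit in $\bar D$. Let $\mathbb R^d=E^s\oplus E^u$ be the stable/unstable splitting, with projections $\pi_s,\pi_u$. Put $B_u=B|_{E^u}$ and assume $k=\dim E^u\ge1$. Fix an orbit $x_t=\phi_t(x_0)$, $t\geq 0$, that stays in $D$ and tends to $0$. We allow $x_0=0$.

### The process

Let $X=X^\varepsilon$ be a càdlàg Markov process and let $\tau$ be its exit time from $D$. Until $\tau$, it is a semimartingale with the characteristics of the generator
$$b^\varepsilon\cdot\nabla f+\tfrac{\varepsilon^2}2c^\varepsilon:D^2f+\varepsilon^{-2}\int\big[f(x+\varepsilon^2j)-f(x)-\varepsilon^2j\cdot\nabla f(x)\big]\nu^\varepsilon(x,dj).$$
Put $a^\varepsilon=c^\varepsilon+\int jj^*\nu^\varepsilon(\cdot,dj)$. Let $a$ be a bounded, uniformly continuous field of positive semidefinite matrices, with modulus of continuity $\omega_a$. With suprema taken over the states in $D$, assume that for some $\theta_0>0$,
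$$\sup_{\varepsilon,x}\int|j|^2e^{\theta_0|j|}\nu^\varepsilon(x,dj)<\infty,\qquad \eta:=\varepsilon+\omega_a(\varepsilon)+\sup_x\Big(\frac{|b^\varepsilon-b|}{\varepsilon}+|a^\varepsilon-a|\Big)\to0. \tag{2.1}$$
Both of Turner's classes of processes satisfy (2.1). The initial point is $X_0=x_0+\varepsilon\mathsf v+o(\varepsilon)$ for a fixed vector $\mathsf v$.

### The limiting objects

Lemma 1 gives invertible matrices $L_t\to I$ with $D\phi_t(x_0)=L_te^{tB}L_0^{-1}$. Let $Z$ be Gaussian on $E^u$ with mean $\pi_uL_0^{-1}\mathsf v$ and covariance
$$\Sigma=\int_0^\infty(e^{-tB}\pi_uL_t^{-1})\,a(x_t)\,(e^{-tB}\pi_uL_t^{-1})^*\,dt .$$
We assume $\Sigma>0$ and write $n$ for the density of $Z$. In the plane $\Sigma$ is Turner's $\sigma_\infty^2$, and this is her assumption $\sigma_\infty\ne0$.

Hartman's theorem [11; 14, §1] says that a $C^2$ diffeomorphism is $C^1$ linearizable at an expanding fixed point. Apply it to $\phi_1$ restricted to the unstable manifold $W^u$, which is $C^2$. If $\mathsf h$ is the conjugacy, normalized by $D\mathsf h(0)=I$, then $\int_0^1e^{-tB}\mathsf h\circ\phi_t\,dt$ linearizes the flow on $W^u$ near $0$. Inverting this map and extending along orbits gives an injective $C^1$ map $\Theta:E^u\to\mathbb R^d$ with image $W^u$ and
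$$\Theta(0)=0,\qquad D\Theta(0)=I,\qquad \phi_t\circ\Theta=\Theta\circ e^{tB}.$$
Define
$$\Omega=\{\zeta\in E^u:\Theta(e^{-tB}\zeta)\in D\ \text{ for all }t\ge0\},\qquad p=p_\varepsilon(T)=\det\big(I+\varepsilon^2e^{TB_u}e^{TB_u^*}\big)^{-1/2}.$$
Define $\widehat\Omega$ like $\Omega$, with $\bar D$ in place of $D$. We say that $W^u$ *crosses* $\partial D$ if $e^{-sB}\widehat\Omega\subset\Omega$ for all $s>0$. This holds if the orbits in $W^u$ exit $D$ transversally.

### The main theorem

Let $T=T_\varepsilon\to\infty$ with $T=o(N)$. We consider three settings, each with a parameter $\kappa$.

**(I) Typical times.** Assume that $\varepsilon\|e^{TB_u}\|$ is bounded. Put $\kappa=0$.

**(II) Long times.** Assume that the noise at $0$ reaches all unstable directions:
$$\int_0^\infty(e^{-tB}\pi_u)\,a(0)\,(e^{-tB}\pi_u)^*\,dt>0\quad\text{on }E^u. \tag{2.2}$$
Put $\kappa=\eta$.

**(III) Long times, smooth models.** Assume (2.2), and that $b\in C^3$ and $a\in C^2$. Assume also that, uniformly in $D$,
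$$b^\varepsilon=b+\varepsilon^2b_1+O(\varepsilon^3),\qquad a^\varepsilon=a+O(\varepsilon^2),\qquad\int j^{\otimes3}\nu^\varepsilon(\cdot,dj)=a_3+O(\varepsilon),$$
with $b_1$ and $a_3$ Lipschitz. Put $\kappa=1/N$.

The regularity in (III) holds for $dX=b(X)dt+\varepsilon\sigma(X)dW$ with smooth coefficients. It also holds for density-dependent chains with finitely many jump types and smooth rates.

**Theorem.** *In each of the three settings:*

**(a)** $\mathbb P(\tau>T)=p\,\exp O(1+\kappa T)$.

*Suppose also that $\kappa T\to0$, which is automatic in (I) and (III). Then there are random vectors $Z^\varepsilon\in E^u$ and constants $C,\beta>0$ for which the following hold.*

**(b)** *Put $w_t=\Theta(\varepsilon e^{tB}Z^\varepsilon)$ and $m=\min_{0\le t\le T}(|x_t|+|w_t|)$. Conditionally on $\tau>T$, with probability tending to one,*
$$|X_t-x_t-w_t|\le C\varepsilon\sqrt{\log T}+Cm\big(e^{-\beta t}+e^{-\beta(T-t)}\big)\qquad\text{for all }t\in[0,T].$$

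**(c)** *If $W^u$ crosses $\partial D$, then for every bounded continuous $f$,*
$$\mathbb E\big[f(\varepsilon e^{TB}Z^\varepsilon);\,\tau>T\big]=\mathbb E\big[f(\varepsilon e^{TB}Z);\,\varepsilon e^{TB}Z\in\Omega\big]+o(p).$$
*In particular, $\mathbb P(\tau>T)\sim\mathbb P(\varepsilon e^{TB}Z\in\Omega)$.*

**Corollary 1.** *Under (2.1) and (2.2), Mikami's formula (1.2) holds for every $\alpha>0$.*

**Corollary 2.** *Assume (II) or (III), that $\kappa T\to0$, and that $W^u$ crosses $\partial D$. Let $T/\log\varepsilon^{-1}\to\alpha\in(0,\infty]$, where $\alpha\operatorname{Re}\lambda_j\ne1$ for all $j$. Let $E^+$ be the spectral subspace of the eigenvalues with $\alpha\operatorname{Re}\lambda_j>1$, and assume $E^+\neq\{0\}$. Let $n_+$ be the density of the spectral projection of $Z$ onto $E^+$. Then*
$$\mathbb P(\tau>T)\sim n_+(0)\,\mathrm{Leb}_{E^+}(\Omega\cap E^+)\;N^{(\dim E^+)/2}\,e^{-T\operatorname{tr}(B|_{E^+})}. \tag{2.3}$$
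*Conditionally on $\tau>T$, we have $\varepsilon e^{TB}Z^\varepsilon\Rightarrow Y$ and $X_T\Rightarrow\Theta(Y)$, with $Y$ uniform on $\Omega\cap E^+$.*

Section 7 recovers Turner's theorem, extends her closest-approach law, and shows that $o(N)$ is optimal.

The proof compares $X$ with its Gaussian approximation along every deterministic orbit that survives. A single barrier function keeps the error in this comparison proportional to the probability being computed. The Gaussian approximation is Kurtz's [10, Chapter 11], and the barrier is suggested by the escape functions of Helffer and Sjöstrand. Lemmas 1 and 2 are versions of classical arguments of Levinson and Shilnikov.

## 3. Preliminaries

Constants $c,C>0$ do not depend on $\varepsilon$ or $T$. We write $\mathbb B(s)$ for the open ball of radius $s$ about $0$ in $E^u$.

Let $\mathcal R$ be the set of real parts of the eigenvalues of $B$. Fix $\beta>0$ such that distinct points of $\mathcal R\cup\{0\}$ are more than $60\beta$ apart. Choose an inner product that makes the spectral subspaces $E_\lambda$, $\lambda\in\mathcal R$, orthogonal and satisfies $|\langle Bx,x\rangle-\lambda|x|^2|\le\beta|x|^2$ on $E_\lambda$.

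The singular value decomposition gives, for fixed $c,s>0$,
$$\int_{E^u}e^{-c|z|^2}\mathbf 1\{|\varepsilon e^{TB}z|\le s\}\,dz\asymp p. \tag{3.1}$$
So the choice of inner product affects $p$ only by bounded factors. We also have $p\ge ce^{-CT}$, and $p_\varepsilon(T-t)\asymp p$ for fixed $t$.

The set $\Omega$ is open and contains $0$. The set $\widehat\Omega$ is closed, and it is also bounded. Indeed, if points of $\widehat\Omega$ tended to infinity, flowing them backwards to the unit sphere and taking a limit would give a nonzero complete orbit in $\bar D$.

### A moving frame

**Lemma 1.** *The equation $\dot L_t=Db(x_t)L_t-L_tB$ has an invertible solution with $L_t=I+O(e^{-60\beta t})$.*

*Proof.* We have $x_t=O(e^{-60\beta t})$. The equation for $\Delta=e^{60\beta t}(L-I)$ is
$$\dot\Delta=(B\Delta-\Delta B+60\beta\Delta)+(Db(x_t)-B)\Delta+e^{60\beta t}(Db(x_t)-B).$$
The first operator is hyperbolic by the choice of $\beta$. The second tends to zero, and the last term is bounded. The contraction principle gives a bounded solution on some interval $[t_0,\infty)$, and we extend it to $[0,\infty)$. Then $L_t=D\phi_t(x_0)L_0e^{-tB}$ is invertible for large $t$, hence for all $t$. ∎

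In the coordinates $x=x_t+L_tu$, the equation $\dot x=b(x)$ becomes
$$\dot u=Bu+q_t(u),\qquad q_t(u)=L_t^{-1}\big[b(x_t+L_tu)-b(x_t)-Db(x_t)L_tu\big]. \tag{3.2}$$
Put $U_t=L_t^{-1}(X_t-x_t)$ and $q(u)=b(u)-Bu$. We now choose three radii.

First choose $r_0$ with $\|D\Theta-I\|\le1/4$ on $\mathbb B(r_0)$. Let $\vartheta$ be the restriction of $\pi_u\Theta$ to this ball. It is a diffeomorphism onto its image.

Next choose $\rho\in(0,1)$ so small that:

- $x_t+L_tu\in D$ and $\|Dq(u)\|\le\beta/4$ whenever $|u|\le2\rho$ and $t\geq0$;
- if $\zeta\in\widehat\Omega$ and $|\Theta(\zeta)|\le2\rho$, then $|\zeta|<r_0$;
- after $q_t$ is multiplied by a smooth cutoff at scale $\rho$, equal to $1$ on $|u|\le2\rho$, we have $\|Dq_t\|\le\beta/4$ everywhere.

One more smallness condition on $\rho$ appears in Section 5. From now on $q_t$ denotes the cut-off function. It satisfies $q_t(0)=0$ and
$$\|Dq_t(u)\|\le C|u|\ \text{ for all }u,\qquad\|Dq_t(u)-Dq(u)\|\le C\min(|u|,e^{-60\beta t})\ \text{ for }|u|\le2\rho. \tag{3.3}$$

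Finally choose $r>0$ with $8r\le r_0$ and $8r\sup_t\|L_t^{-1}\|\le\rho$.

### Boundary value estimates

Call $\gamma\in\mathbb R$ *admissible* if $\operatorname{dist}(\gamma,\mathcal R)\ge4\beta$. In particular $0$ is admissible. Let $E^+$ and $E^-$ be the sums of the $E_\lambda$ with $\lambda>\gamma$ and $\lambda<\gamma$ respectively, with projections $\pi_\pm$. For $t\ge0$,
$$\|e^{tB}\pi_-\|\le e^{(\gamma-3\beta)t},\qquad\|e^{-tB}\pi_+\|\le e^{-(\gamma+3\beta)t}.$$

**Lemma 2.** *Let $\gamma$ be admissible, let $S>0$, and let $\|P_t\|\le\beta/4$.*

(i) *If $\dot\Delta=(B+P_t)\Delta+F_t$ on $[0,S]$, then*
$$e^{-\gamma t}|\Delta_t|\le2\Big[e^{-2\beta t}|\pi_-\Delta_0|+e^{-2\beta(S-t)-\gamma S}|\pi_+\Delta_S|+\int_0^Se^{-2\beta|t-s|-\gamma s}|F_s|\,ds\Big].$$

(ii) *For solutions of (3.2) with $\pi_-u_0$ fixed, the map $\pi_+u_0\mapsto\pi_+u_S$ is a $C^1$ diffeomorphism of $E^+$.*

(iii) *The equation $\dot\Delta=(B+P_t)\Delta$ carries the graph of a linear map $K_0:E^+\to E^-$ with $\|K_0\|\le1/2$ to graphs of maps $K_t$ with $\|K_t\|\le1/2$. On this graph, the map $\pi_+\Delta_0\mapsto\pi_+\Delta_S$ has determinant*
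$$\exp\int_0^S\operatorname{tr}\big[\pi_+(B+P_t)(I+K_t)\big]dt.$$
*For a second such pair $(P',K')$,*
$$\|K_t-K_t'\|\le e^{-5\beta t}\|K_0-K'_0\|+4\int_0^te^{-5\beta(t-s)}\|P_s-P'_s\|\,ds.$$

*Proof.* (i) Apply variation of constants to $\pi_-\Delta$ from time $0$ and to $\pi_+\Delta$ from time $S$. Call the bracket $\omega(t)$. It satisfies $\omega(s)\le e^{2\beta|t-s|}\omega(t)$. Hence $A=\sup_te^{-\gamma t}|\Delta_t|/\omega(t)$ satisfies $A\le1+\frac\beta4\cdot\frac2\beta A$, so $A\le2$. If $\omega=0$, use an arbitrary positive constant in its place.

(ii) The same integral equations for (3.2) define a contraction in the norm $\sup_t e^{-\gamma t}|u_t|$. So the map is bijective. Its derivative is injective by (i).

(iii) The graphs satisfy
$$\dot K=BK-KB+(\pi_--K\pi_+)P(I+K).$$
The linear part contracts at rate $6\beta$. On $\|K\|\le1$, the last term has norm at most $\beta$, is $4$-Lipschitz in $P$, and is $\beta$-Lipschitz in $K$. Gronwall's inequality gives both bounds. Liouville's formula gives the determinant. ∎

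### The noise

Put $M_t=X_{t\wedge\tau}-X_0-\int_0^{t\wedge\tau}b^\varepsilon(X_s)\,ds$. By (2.1), the process $\exp\{\varepsilon^{-2}(l\cdot M_t-C|l|^2t)\}$ is a supermartingale for $|l|\le\theta_0$. Therefore
$$\mathbb P\Big(\sup_{s\le t\le s+1}|M_t-M_s|>\delta\ \Big|\ \mathcal F_s\Big)\le Ce^{-c\delta^2/\varepsilon^2},\qquad0<\delta\le1. \tag{3.4}$$

## 4. The flow started from a Gaussian point

For $z\in E^u$, let $y^z$ be the solution of (3.2) with $y_0^z=\varepsilon z$. Put $\Xi(z)=\pi_uy^z_S$. By Lemma 2 with $\gamma=0$, the map $\Xi$ is a diffeomorphism of $E^u$, and
$$|y_t^z|\le2|\Xi(z)|\,e^{-2\beta(S-t)},\qquad0\le t\le S. \tag{4.1}$$

**Lemma 3.** *Let $S=S_\varepsilon\to\infty$ arbitrarily. For $f\in C_c(\mathbb B(r/2))$ and $c>0$,*
$$\int_{|\Xi|<r}f(\vartheta^{-1}\Xi(z))\,n(z)\,dz=\mathbb Ef(\varepsilon e^{SB}Z)+o(p_\varepsilon(S)),\qquad\int_{|\Xi|<r}e^{-c|z|^2}dz=O(p_\varepsilon(S)).$$
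*If $\varepsilon\|e^{SB_u}\|$ is bounded, then also $y^z_S=\Theta(\varepsilon e^{SB}z)+o(1)$, uniformly for bounded $z$ with $|\Xi(z)|<r$.*

*Proof.* **Choice of splitting.** Write $\varepsilon=e^{-\lambda_*S}$. If $\lambda_*\ge39\beta$, choose an admissible $\gamma\in[\lambda_*-9\beta,\lambda_*-\beta]$. Otherwise take $\gamma=30\beta$. In both cases
$$\gamma\ge30\beta,\qquad e^{-\gamma S}\le\varepsilon e^{9\beta S},\qquad\text{and either } E^+=E^u\text{ or }\varepsilon\le e^{-(\gamma+\beta)S}. \tag{4.2}$$
The constants below do not depend on $\gamma$. Write $z_\pm=\pi_\pm z$ for $z\in E^u$. The region $|z_-|\ge e^{\beta S/2}$ has Gaussian mass $o(p_\varepsilon(S))$, so we discard it from all the integrals.

**A change of variables.** Let $\hat z\in E^u$ range over
$$\mathcal Z=\{|\hat z_-|<e^{\beta S/2},\ |\varepsilon e^{SB}\hat z_+|<2r\}.$$
Put $\hat w_t=\Theta(\varepsilon e^{tB}\hat z_+)$, so that $|\hat w_t|\le Ce^{-(\gamma+3\beta)(S-t)}$. By Lemma 2(ii) there is a unique $z$ with
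$$z_-=\hat z_-,\qquad\pi_+y^z_S=\pi_+\hat w_S.$$
The map $\pi_+\Theta$ sends $\mathbb B(2r)\cap E^+$ diffeomorphically onto a set containing $\mathbb B(r)\cap E^+$. So $\hat z\mapsto z$ is a diffeomorphism of $\mathcal Z$ onto a set containing every undiscarded $z$ with $|\Xi(z)|<r$. We claim that, uniformly on $\mathcal Z$,
$$y_S^z=\Theta(\varepsilon e^{SB}\hat z)+o(1),\qquad z=\hat z+o(1+|\hat z|),\qquad\det\frac{\partial z}{\partial\hat z}=1+o(1). \tag{4.3}$$

**First claim.** Put $\Delta=y^z-\hat w$. It satisfies the equation in Lemma 2(i) with $F_t=q_t(\hat w_t)-q(\hat w_t)$. Since $\min(e^{-30\beta(S-t)},e^{-60\beta t})\le e^{-20\beta S}$, (3.3) gives $e^{-\gamma t}|F_t|\le Ce^{-(\gamma+20\beta)S}$. Hence
$$e^{-\gamma t}|\Delta_t|\le C\omega,\qquad\omega:=\varepsilon|\hat z_-|+|\hat w_0|+e^{-(\gamma+20\beta)S}.$$
By (4.2), we have both $\omega\le Ce^{-(\gamma+\beta/2)S}$ and $\omega\le C\varepsilon(1+|\hat z|)$. The first bound gives
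$$|\Delta_t|\le Ce^{-\beta S/2}e^{-\gamma(S-t)},\qquad\varepsilon e^{SB}\hat z_-=o(1).$$
This proves the first claim.

**Second claim.** By (3.3), $|q_t(y^z_t)-q_t(\hat w_t)|\le Ce^{-\gamma(S-t)}|\Delta_t|$. Integrating backwards from $\pi_+\Delta_S=0$, we get
$$|\pi_+\Delta_0|\le C\int_0^Se^{-3\beta t}\big(e^{-\gamma(S-t)}\omega+e^{-(\gamma+20\beta)S}\big)dt=o(\varepsilon)(1+|\hat z|).$$
Since $\hat w_0=\varepsilon\hat z_++o(\varepsilon|\hat z_+|)$, the second claim follows.

**Third claim.** Apply Lemma 2(iii) with $P_t=Dq_t(y^z_t)$, $K_0=0$ and $P'_t=Dq(\hat w_t)$. Let $K_0'=o(1)$ be the map whose graph is the tangent space of $\Theta(E^+)$ at $\hat w_0$. The bounds above give $\int_0^S\|P-P'\|\,dt=o(1)$, and hence $\int_0^S\|K-K'\|\,dt=o(1)$. So the Jacobians of $\pi_+y^z_0\mapsto\pi_+y^z_S$ and $\pi_+\hat w_0\mapsto\pi_+\hat w_S$ have ratio $1+o(1)$. The map $\varepsilon\hat z_+\mapsto\pi_+\hat w_0$ has derivative $I+o(1)$. This proves the third claim.

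**Conclusion.** By (4.3), $n(z)\,dz=(n(\hat z)+o(1)e^{-c'|\hat z|^2})\,d\hat z$ for some $c'>0$. On $\mathcal Z$ we have $|\varepsilon e^{SB}\hat z|\le3r$. The two integral statements now follow from (3.1), (4.3) and the uniform continuity of $f$. The last statement follows from the first two parts of (4.3). ∎

## 5. The key estimate

Let $S=T-t_1$, where $t_1$ is a constant chosen in Section 6. Let $\mathsf g$ be an independent standard Gaussian vector in $E^u$, and put
$$\xi=\pi_uU_S+\varepsilon\mathsf g.$$
Let $y$ be the orbit $y^z$ with $\Xi(z)=\xi$. When $|\xi|<r$, put $\zeta'=\vartheta^{-1}(\xi)$. Let $R=C_0\sqrt{\log T}$ for a large constant $C_0$. Define a wide and a narrow tube event:
$$\mathcal W=\{|\xi|<r,\ |U_t-y_t|<\rho\ \ \forall t\le S\},\qquad\mathcal N=\{|\xi|<r,\ |U_t-y_t|<R\varepsilon\ \ \forall t\le S\}.$$
For small $\varepsilon$ we have $\mathcal N\subset\mathcal W\subset\{\tau>S\}$.

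**Proposition 4.** *There is a constant $K$ such that $\mathbb P(\mathcal W)\le Ce^{K\kappa T}p$ and, for $0\le f\in C_c(\mathbb B(r/2))$,*
$$\mathbb E[f(\zeta');\mathcal W]\le e^{K\kappa T}\big(\mathbb Ef(\varepsilon e^{SB}Z)+o(p)\big),$$
$$\mathbb E[f(\zeta');\mathcal N]\ge e^{-K\kappa T}\big(\mathbb Ef(\varepsilon e^{SB}Z)-o(p)\big).$$

### Proof in settings (II) and (III)

Replacing $\kappa$ by $\kappa+T^{-2}$ does not change the statement, so we assume $\kappa\ge T^{-2}$.

In Steps 1–5 we fix a deterministic $z$ with $|\Xi(z)|<r$ and write $y=y^z$. All bounds are uniform in $z$. Put
$$v_t=\varepsilon^{-1}(U_t-y_t),\qquad A_t=B+Dq_t(y_t),\qquad a_t=L_t^{-1}a(x_t+L_ty_t)(L_t^{-1})^*.$$
By the *tube* we mean the set $|v|<\rho/\varepsilon$. In the tube, $v$ has drift
$$Bv+\varepsilon^{-1}\big(q_t(y_t+\varepsilon v)-q_t(y_t)\big)+O(\eta)=A_tv+O\big(\eta(1+|v|^2)\big) \tag{5.1}$$
and infinitesimal covariance $a_t+O(\eta(1+|v|))$. Its jumps are $\varepsilon j'$, where $j'=L_t^{-1}j$, and they occur at rate $\varepsilon^{-2}\nu^\varepsilon(X_{t-},dj)$. Let $\mathcal A$ be the space-time generator of $v$, and put
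$$\mathcal A_0=\partial_t+A_tv\cdot\nabla+\tfrac12a_t:D^2.$$

**Step 1. A Gaussian solution of $\mathcal A_0g=0$.** Let $\Phi(s,t)$ be the propagator of $A$ from time $t$ to time $s$. Apply Lemma 2(iii) in reversed time with $\gamma=0$. It shows that $\Phi(t,S)E^s$ is the graph of a map $H_t:E^s\to E^u$ with
$$\|H_t\|\le\tfrac12,\qquad\|H_t\|\le4\int_t^Se^{-5\beta(s-t)}\|A_s-B\|\,ds. \tag{5.2}$$
Put $\ell_t=\pi_u-H_t\pi_s$. Then $\pi_u\Phi(S,t)=\Psi_t\ell_t$ with $\Psi_t$ invertible on $E^u$. Differentiation gives $\dot\Psi_t=-\Psi_t\,\ell_tA_t|_{E^u}$, and $\ell_tA_t|_{E^u}$ is within $\beta/2$ of $B_u$. Therefore
$$\|\Psi_t^{-1}\Psi_s\|\le e^{-\beta(s-t)},\qquad\|\Psi_s^{-1}\Psi_t\|\le e^{C(s-t)}\qquad(t\le s\le S). \tag{5.3}$$
Put $J_t=1/\det\Psi_t$, so that $|\dot J_t|\le CJ_t$.

Write $\varphi_\Gamma$ for the centred Gaussian density on $E^u$ with covariance $\Gamma$. Taking expectations for the linear diffusion with generator $\mathcal A_0$ shows that the equation $\mathcal A_0g=0$, with $g(S,v)=\varphi_I(\pi_uv)$, is solved by
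$$g(t,v)=J_t\,\varphi_{\Gamma_t}(\ell_tv),\qquad\Gamma_t=\Psi_t^{-1}(\Psi_t^{-1})^*+\int_t^S(\Psi_t^{-1}\Psi_s\ell_s)\,a_s\,(\Psi_t^{-1}\Psi_s\ell_s)^*\,ds.$$

We claim that $cI\le\Gamma_t\le CI$. The upper bound follows from (5.3). For the lower bound, choose $s_0$ such that the integral in (2.2), restricted to $[0,s_0]$, is positive definite. If $\rho$ is small and $t_0$ is large, then for $t_0\le t\le s\le t+s_0\le S$ the matrices $\Psi_t^{-1}\Psi_s$, $\ell_s$, $a_s$ are as close as we wish to $e^{-(s-t)B_u}$, $\pi_u$, $a(0)$. This is the last condition on $\rho$. It gives $\Gamma_t\ge cI$ on $[t_0,S-s_0]$. By (5.3), the bound passes from $t_0$ to all $t\le t_0$. For $t\ge S-s_0$, the first term of $\Gamma_t$ suffices.

**Step 2. The barrier.** Call a function $F(t,v)$ *tame* if it is $C^1$ in $t$, smooth in $v$, and
$$|D_v^iF(t,v)|\le CJ_t(1+|v|)^3e^{-c_0|\ell_tv|^2},\qquad0\le i\le4.$$
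We choose $c_0>0$ small enough that $g$ is tame. For $v$ in the tube and $0\le s\le1$, we have $|\ell_t(v+s\varepsilon j')|^2\ge|\ell_tv|^2-C|j|$. So, after decreasing $c_0$, every tame $F$ satisfies
$$|D_v^iF(t,v+s\varepsilon j')|\le CJ_t(1+|v|)^3e^{-c_0|\ell_tv|^2}e^{\theta_0|j|/2}. \tag{5.4}$$

Let $Q(v)=|\pi_sv|^2-|\pi_uv|^2$ and $0<\theta\le c_0/3$. Since $|\pi_uv|^2\le2|\ell_tv|^2+\frac12|\pi_sv|^2$,
$$\theta Q(v)+c_0|\ell_tv|^2\ge\theta|v|^2/4. \tag{5.5}$$
Let $\chi(v)\in[0,1]$ be smooth, equal to $1$ for $|\varepsilon v|\le2\rho$ and equal to $0$ for $|\varepsilon v|\ge3\rho$. The barrier is
$$h(t,v)=J_t\,e^{\theta Q(v)}\chi(v).$$

We estimate $\mathcal Ah/h$ in the tube. By the first expression in (5.1), the drift contributes at most $-\theta\beta|v|^2+C$. The diffusion part contributes at most $C+C\theta^2|v|^2$.

For the jumps, put $\delta Q=Q(v+\varepsilon j')-Q(v)$, so that $|\delta Q|\le2\varepsilon|v||j'|+\varepsilon^2|j'|^2$. If $\varepsilon^2|j'|\le4\rho$, then $|\delta Q|\le6|j'|$, and
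$$\chi(v+\varepsilon j')e^{\theta\delta Q}-1-\theta\varepsilon j'\cdot\nabla Q\le\theta\varepsilon^2|j'|^2+\theta^2(\delta Q)^2e^{6\theta|j'|}.$$
If $\varepsilon^2|j'|>4\rho$, the cutoff vanishes and the left side is at most $2\theta\rho|j'|\le\theta\varepsilon^2|j'|^2$. So by (2.1), for small $\theta$, the jumps also contribute at most $C+C\theta^2|v|^2$.

Fix $\theta$ small enough that $\mathcal Ah\le(C-\theta\beta|v|^2/2)h$. On bounded sets of $v$ we have $h\le Cg$. Hence
$$\mathcal Ah\le-2h+Cg\quad\text{in the tube.} \tag{5.6}$$

**Step 3. An approximate solution.** Let $F$ be tame. Expand the jump term of $\mathcal AF$ by Taylor's formula and bound the remainder by (5.4). Multiplying $F$ by $\chi$ affects only jumps with $|j'|\ge\rho/\varepsilon^2$. By (2.1), (5.4) and (5.5), these contribute $O(e^{-c/\varepsilon^2})h$. Inequality (5.5) also absorbs all polynomial factors in $v$. Thus
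$$|\mathcal A(\chi F)-\mathcal A_0F|\le C\eta h\quad\text{in the tube.}$$
In setting (II), put $G=\chi g$. Then, for some $C_1\ge1$,
$$|\mathcal AG|\le C_1\kappa h,\qquad\mathcal Ah\le-h+C_1G\qquad\text{in the tube,} \tag{5.7}$$
and
$$|G|\le Ce^{-\theta|v|^2/8}h,\qquad|G-\chi g|\le C\varepsilon h,\qquad G(S,\cdot)=\chi g(S,\cdot)\qquad\text{everywhere.} \tag{5.8}$$

**Step 4. A corrector in setting (III).** Expanding one order further gives, for tame $F$,
$$|\mathcal A(\chi F)-\mathcal A_0F-\varepsilon\mathcal A_1F|\le C\varepsilon^2h,\qquad|\mathcal A_1F|\le Ch\qquad\text{in the tube.}$$
Here, with $b_1$, $Da$ and $a_3$ evaluated at $x_t+L_ty_t$,
$$\mathcal A_1=\Big(\tfrac12D^2q_t(y_t)[v,v]+L_t^{-1}b_1\Big)\cdot\nabla+\tfrac12\big(L_t^{-1}Da[L_tv](L_t^{-1})^*\big):D^2+\tfrac16\big((L_t^{-1})^{\otimes3}a_3\big):D^3.$$
This operator reverses parity in $v$. Therefore $\mathcal A_1g=(\Pi^{(3)}_t+\Pi^{(1)}_t)g$, where $\Pi^{(i)}_t$ is a homogeneous polynomial of degree $i$ with bounded coefficients. The absence of a constant term is what allows a corrector with coefficients bounded uniformly in time.

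For any $F$ we have $\mathcal A_0(Fg)=g\,\tilde{\mathcal A}F$, where
$$\tilde{\mathcal A}=\partial_t+\tilde A_tv\cdot\nabla+\tfrac12a_t:D^2,\qquad\tilde A_t=A_t-a_t\ell_t^*\Gamma_t^{-1}\ell_t.$$
By (5.5), the quadratic form $V_t(v)=\theta Q(v)+\frac12\langle\ell_tv,\Gamma_t^{-1}\ell_tv\rangle$ is comparable to $|v|^2$. Moreover, $e^{V_t}g$ equals $e^{\theta Q}$ times a function of $t$. Apply $\mathcal A_0$ to both expressions and compare quadratic terms. For small $\theta$ this gives
$$\partial_tV+\tilde A_tv\cdot\nabla V+\tfrac12\langle a_t\nabla V,\nabla V\rangle=\theta A_tv\cdot\nabla Q+\tfrac{\theta^2}2\langle a_t\nabla Q,\nabla Q\rangle\le-c|v|^2.$$
So $V$ is a Lyapunov function, and the propagator of $\tilde A$ satisfies $\|\tilde\Phi(s,t)\|\le Ce^{-c(s-t)}$ for $s\ge t$.

It follows that the polynomials
$$\psi^{(3)}_t(v)=\int_t^S\Pi_s^{(3)}(\tilde\Phi(s,t)v)\,ds,\qquad\psi_t^{(1)}(v)=\int_t^S\big(\Pi_s^{(1)}+\tfrac12a_s:D^2\psi_s^{(3)}\big)(\tilde\Phi(s,t)v)\,ds$$
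have bounded coefficients. Their sum $\psi$ satisfies $\psi_S=0$ and $\mathcal A_0(\psi g)=-\mathcal A_1g$, and $\psi g$ is tame. Hence $G=\chi(1+\varepsilon\psi)g$ satisfies $|\mathcal AG|\le C\varepsilon^2h$ in the tube. With (5.5) and (5.6), this gives (5.7) and (5.8) in setting (III).

**Step 5. Optional stopping.** Put $K=2C_1^2$ and
$$F_\pm=e^{\mp K\kappa t}(G\pm2C_1\kappa h).$$
When (5.7) is substituted, the terms containing $G$ cancel. For small $\kappa$ we obtain $\mathcal AF_+\le0\le\mathcal AF_-$ in the tube.

If $C_0$ is large, (5.8) gives $|G|\le T^{-2}h\le\kappa h$ for $|v|\ge R$. Thus $F_-\le0\le F_+$ there. Both functions are bounded on $[0,S]$.

Stop $F_+$ when $|v|\ge\rho/\varepsilon$, and stop $F_-$ when $|v|\ge R$. This gives
$$\begin{aligned}\mathbb E\big[\varphi_I(\pi_uv_S);\,|v_t|<\rho/\varepsilon\ \ \forall t\le S\big]&\le e^{K\kappa S}F_+(0,v_0),\\ \mathbb E\big[\varphi_I(\pi_uv_S);\,|v_t|<R\ \ \forall t\le S\big]&\ge e^{-K\kappa S}F_-(0,v_0).\end{aligned} \tag{5.9}$$

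**Step 6. Integration over orbits.** We have $v_0=L_0^{-1}\mathsf v-z+o(1)$. This point lies in the tube by (4.1), and $h(0,v_0)\le CJ_0e^{-\theta|z|^2/2}$.

For bounded $z$ and fixed $t$, we have $y_t^z\to0$. So (5.2), (5.3) and dominated convergence give $\ell_0\to\pi_u$ and $\Gamma_0\to\Sigma$, uniformly for bounded $z$. Combining this with the uniform Gaussian bounds, we get
$$F_\pm(0,v_0)=J_0\big(n(z)+o(1)e^{-c|z|^2}\big)$$
uniformly over $|\Xi(z)|<r$.

Multiplied by $\varepsilon^{-k}$, the left sides of (5.9) are the densities at $\Xi(z)$ of the measures $\mathbb P(\xi\in\cdot\,;\mathcal W)$ and $\mathbb P(\xi\in\cdot\,;\mathcal N)$. Also $\det D\Xi(z)=\varepsilon^k\det\Psi_0=\varepsilon^k/J_0$. Changing variables from $\xi$ to $z$ and applying Lemma 3 completes the proof. ∎

### Proof in setting (I)

Here $p\asymp1$ and $T=O(\log\varepsilon^{-1})$. Put $\delta=\varepsilon\sqrt{\log T}$. Let $\sigma$ be the minimum of $S$ and the exit time of $U$ from $\{|u|<2\rho\}$. Define
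$$\widehat M_t=\int_0^{t\wedge\sigma}L_s^{-1}\big(dM_s+(b^\varepsilon-b)(X_s)\,ds\big),$$
$$\mathsf e_t=\int_0^te^{(t-s)B}\pi_s\,d\widehat M_s-\int_t^\infty e^{(t-s)B}\pi_u\,d\widehat M_s.$$
By (3.4) and integration by parts on unit intervals, $\sup_t|\mathsf e_t|\le C\delta$ with probability tending to one. We work on this event.

The process $u=U-\mathsf e$ satisfies $\dot u=Bu+q_t(U_t)$ on $[0,\sigma]$. Put $z^\varepsilon=\varepsilon^{-1}\pi_uu_0$. Then $z^\varepsilon\Rightarrow Z$ by the martingale central limit theorem [10, Theorem 7.1.4]. Indeed, $X\to x$ on bounded time intervals, (2.1) gives the Lindeberg condition, and times after $t$ contribute $O(e^{-ct})$ in $L^2$.

Let $S'\le\sigma$. Suppose that $y^z$ satisfies $|\pi_uy^z_{S'}|<r$ and $|\pi_u(y^z_{S'}-U_{S'})|\le\delta$. Lemma 2(i), applied pathwise with $\gamma=0$, gives
$$|U_t-y_t^z|\le C\delta\qquad(t\le S'). \tag{5.10}$$
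Integrate $\pi_u(u-y^z)$ backwards from $S'$, using (3.3) and (4.1). This gives $\varepsilon|z^\varepsilon-z|\le C\delta(e^{-2\beta S'}+\delta)$. If $S'\ge cT$, then $z=z^\varepsilon+o(1)$. Lemma 3 holds for every choice of $S_\varepsilon$, hence uniformly over such $S'$, so
$$y^z_{S'}=\Theta(\varepsilon e^{S'B}z^\varepsilon)+o(1)\quad\text{in probability.} \tag{5.11}$$

On $\mathcal W$, take $S'=S$ and $y^z=y$. For large $C_0$ we obtain $\mathbb P(\mathcal W\setminus\mathcal N)\to0$, and $\zeta'=\varepsilon e^{SB}z^\varepsilon+o(1)$ in probability on $\mathcal W$.

Conversely, let $S'$ be the minimum of $S$ and the exit time of $U$ from $\{|u|<3r/4\}$. Choose $z$ with $\pi_uy^z_{S'}=\pi_uU_{S'}$. This vector has norm less than $r$, because the jumps are $O(\delta)$. By (5.10), $|y^z_0|\le C\delta$, so $|y_t^z|\le C\delta e^{Ct}$. This forces $S'\ge cT$.

If $|\varepsilon e^{SB}z^\varepsilon|\le r/2$, then (5.10) and (5.11) give $|U_{S'}|\le5r/8+o(1)$. So no exit occurs, and $\mathcal W$ holds, up to an event of vanishing probability.

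Both expectations in the proposition therefore equal $\mathbb Ef(\varepsilon e^{SB}z^\varepsilon)+o(1)$. Since $\varepsilon e^{SB_u}$ is bounded, this is $\mathbb Ef(\varepsilon e^{SB}Z)+o(1)$. ∎

## 6. Proof of the theorem

### From tubes to the domain

Let $\mathcal G$ be the event that $|\varepsilon\mathsf g|$, and the oscillation of $M$ on each interval $[i,i+1]$ with integer $0\le i\le T$, are at most $(\varepsilon^2T)^{1/4}$. By (3.4) and $\varepsilon^2T\to0$,
$$\mathbb P(\mathcal G^c)\le CT\exp\big(-cT/\sqrt{\varepsilon^2T}\big)=o(e^{-C'T})\quad\text{for every }C'.$$
So $\mathcal G^c$ is negligible in all that follows. On $\mathcal G$, Gronwall's inequality gives
$$X_{t+s}=\phi_s(X_t)+o(1)\quad\text{uniformly for bounded }s\ge0\text{ and }t+s\le T\wedge\tau. \tag{6.1}$$

Since $0$ is the only complete orbit in $\bar D$, the midpoint of any sufficiently long orbit segment in $\bar D$ is close to $0$. By (6.1) and compactness, we can therefore fix $t_1$ so that $|U_t|\le r/4$ for $t_1\le t\le T-t_1$ on $\mathcal G\cap\{\tau>T\}$, when $\varepsilon$ is small. For $t\le t_1$ we have $U_t=o(1)$. With (4.1), this shows that
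$$\mathcal G\cap\{\tau>T\}\subset\mathcal W. \tag{6.2}$$
We also take $t_1$ so large that $e^{-t_1B}\widehat\Omega\subset\mathbb B(r/2)$.

On $\mathcal G\cap\mathcal W$, every limit point of $X_S$ has norm at most $2\rho$. By (6.1), its backward orbit lies in $\bar D$ and therefore tends to $0$. So the limit point is $\Theta(\zeta)$ for some $\zeta\in\widehat\Omega$, and $|\zeta|<r_0$ by the choice of $\rho$. Since $\xi=\pi_uX_S+o(1)$, we get $X_S=\Theta(\zeta')+o(1)$ uniformly. By (6.1),
$$X_t=\Theta(e^{(t-S)B}\zeta')+o(1),\qquad S\le t\le T\wedge\tau.$$
Put $Y'=e^{t_1B}\zeta'$. For any compact $\mathcal K\subset\Omega$ and any open $\mathcal O\supset\widehat\Omega$, it follows that for small $\varepsilon$, on $\mathcal G\cap\mathcal W$,
$$Y'\in\mathcal K\ \Longrightarrow\ \tau>T\ \Longrightarrow\ Y'\in\mathcal O. \tag{6.3}$$

### Part (a)

The upper bound follows from (6.2) and the bound on $\mathbb P(\mathcal W)$. For the lower bound, apply Proposition 4 to a function that is positive at $0$ and compactly supported in $e^{-t_1B}\Omega$. Then use (6.3) and (3.1).

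### Definition of $Z^\varepsilon$

From now on $\kappa T\to0$. Let $\zeta\in\mathbb B(r_0)$ solve
$$\pi_uL_S^{-1}\Theta(\zeta)=\pi_uU_S,$$
and put $\zeta=0$ if there is no solution. For small $\varepsilon$, the map on the left has derivative within $1/2$ of $I$, so the solution is unique. On $\mathcal G\cap\mathcal W$ it exists and equals $\zeta'+o(1)$. Set $Z^\varepsilon=\varepsilon^{-1}e^{-SB}\zeta$.

### Part (c)

We may assume $f\ge0$. By (6.2) and $\mathbb P(\mathcal W)=O(p)$, we may replace $\varepsilon e^{TB}Z^\varepsilon$ by $Y'$.

Fix a small $s>0$. The crossing condition gives
$$e^{-sB}\widehat\Omega\subset\Omega\subset\widehat\Omega\subset e^{sB}\Omega.$$
Choose continuous functions $\chi_\pm$ with values in $[0,1]$ as follows. The function $\chi_-$ equals $1$ on $e^{-sB}\widehat\Omega$ and has compact support in $\Omega$. The function $\chi_+$ equals $1$ near $\widehat\Omega$ and has compact support in $e^{sB}\Omega$. By (6.2), (6.3) and Proposition 4,
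$$\mathbb E(f\chi_-)(\varepsilon e^{TB}Z)-o(p)\le\mathbb E[f(Y');\tau>T]\le\mathbb E(f\chi_+)(\varepsilon e^{TB}Z)+o(p).$$
The two outer expectations also bracket $\mathbb E(f\mathbf 1_\Omega)(\varepsilon e^{TB}Z)$. They differ by at most
$$\|f\|_\infty\Big[\mathbb P(\varepsilon e^{TB}e^{-sB}Z\in\Omega)-\mathbb P(\varepsilon e^{TB}e^{sB}Z\in\Omega)\Big].$$
The densities of $e^{-sB}Z$ and $e^{sB}Z$ differ by at most $Cse^{-c|z|^2}$. By (3.1), the last display is therefore $O(sp)$. Let $\varepsilon\to0$ and then $s\to0$.

### Part (b)

Apply Proposition 4 to a function equal to $1$ near $e^{-t_1B}\widehat\Omega$, and subtract the two bounds. With (6.2) and (6.3), this gives
$$\mathbb P(\{\tau>T\}\setminus\mathcal N)=o(p).$$
By (3.4) and $\mathbb P(\mathcal W)=O(p)$, we may also discard the event that $\sup_{S\le t\le T}|M_t-M_S|>R\varepsilon$. Since $\mathbb P(\tau>T)\asymp p$, it suffices to prove the bound on the rest of $\mathcal G\cap\mathcal N\cap\{\tau>T\}$.

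For $0\le s\le t\le T$, we have $|x_t|\le C|x_s|$ and $|w_s|\le C|w_t|$. Comparing with the time at which $m$ is attained gives $\min(|x_t|,|w_t|)\le Cm$ and $|w_0|+|x_T|\le Cm$. Since $b(0)=0$ and $D^2b$ is bounded,
$$|b(x_t)+b(w_t)-b(x_t+w_t)|\le C|x_t||w_t|\le Cm\big(e^{-\beta t}+e^{-\beta(T-t)}\big). \tag{6.4}$$

So $L_t^{-1}w_t$ solves (3.2) on $[0,S]$ up to an error of this size. The difference $\Delta_t=y_t-L_t^{-1}w_t$ satisfies
$$|\pi_s\Delta_0|\le Cm,\qquad|\pi_u\Delta_S|=|\pi_u(y_S-U_S)|\le R\varepsilon.$$
Lemma 2(i) with $\gamma=0$ gives $|\Delta_t|\le CR\varepsilon+Cm(e^{-\beta t}+e^{-\beta(T-t)})$. Since
$$X_t-x_t-w_t=L_t(U_t-y_t+\Delta_t),$$
the bound holds on $[0,S]$. Gronwall's inequality and (6.4) extend it to $[S,T]$, an interval of fixed length. ∎

## 7. Consequences and optimality

**Proof of Corollary 1.** The subspaces $E_\lambda$ are orthogonal, and $e^{\pm T(B-\lambda)}$ grows at most polynomially on $E_\lambda$. So the singular values of $e^{TB_u}$ are $\exp(T\operatorname{Re}\lambda_j+O(\log T))$, over the unstable eigenvalues. For $T=\alpha\log\varepsilon^{-1}$, it follows that $\log p/\log\varepsilon$ tends to the right side of (1.2). Since $\eta T=o(\log\varepsilon^{-1})$, part (a) finishes the proof. ∎

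**Proof of Corollary 2.** Split $z=z_++z_-$ spectrally and substitute $\zeta=\varepsilon e^{TB}z_+$. The Gaussian expectation in (c) becomes
$$\varepsilon^{-\dim E^+}e^{-T\operatorname{tr}(B|_{E^+})}\iint(f\mathbf 1_\Omega)(\zeta+\varepsilon e^{TB}z_-)\;n(\varepsilon^{-1}e^{-TB}\zeta+z_-)\,d\zeta\,dz_-.$$
The factor in front is comparable to $p$. Both $\varepsilon e^{TB}z_-$ and $\varepsilon^{-1}e^{-TB}\zeta$ tend to zero.

For all $s>0$ we have $e^{-sB}(\widehat\Omega\cap E^+)\subset\Omega\cap E^+$. Hence $\partial\Omega\cap E^+$ is Lebesgue null in $E^+$. By dominated convergence, the double integral tends to $n_+(0)\int_{\Omega\cap E^+}f(\zeta)\,d\zeta$. The statement about $X_T$ follows from (b). ∎

**Turner's theorem.** Let $B=\operatorname{diag}(-\mu,\lambda)$, let $D$ be a small ball, and let $x_0\ne0$. Use setting (I) with $T=\frac1{2\lambda}\log N-s$.

By (c), $\mathbb P(\tau>T)\to\mathbb P(e^{-\lambda s}Z\in\Omega)$, which tends to $1$ as $s\to\infty$. In the same iterated limit, $Z^\varepsilon\Rightarrow Z$. As $t$ and $s$ grow,
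$$x_t=\bar x_0e^{-\mu t}(e_1+o(1)),\qquad w_t=\varepsilon Z^\varepsilon e^{\lambda t}(e_2+o(1)).$$
In probability, $m\asymp\varepsilon^{\mu/(\lambda+\mu)}\gg\varepsilon\sqrt{\log T}$. So the error in (b) is $o(|x_t|+|w_t|)$ uniformly in $t$, which is (1.1). Convergence to the unstable orbit follows from (b) near $t=T$ and the finite-time fluid limit.

**Closest approach after an atypically long stay.** In the same planar situation, assume the hypotheses of Corollary 2, with $1/\lambda<\alpha<1/\lambda+1/\mu$. Conditionally on $\tau>T$, we still have $m\asymp e^{-\lambda\mu T/(\lambda+\mu)}\gg\varepsilon\sqrt{\log T}$ in probability. So the error in (b) is again $o(|x_t|+|w_t|)$. Minimizing $\bar x_0^2e^{-2\mu t}+Y^2e^{-2\lambda(T-t)}$ gives, conditionally on $\tau>T$,
$$e^{\frac{\lambda\mu T}{\lambda+\mu}}\inf_{t\le T}|X_t|\ \Rightarrow\ \Big(\frac\mu\lambda\Big)^{\frac{\lambda}{2(\lambda+\mu)}}\Big(1+\frac\lambda\mu\Big)^{1/2}|\bar x_0|^{\frac\lambda{\lambda+\mu}}|Y|^{\frac\mu{\lambda+\mu}},$$
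with $Y$ uniform on the interval $\Omega$. This extends [15, Theorem 7.3]. Under the conditioning, the Gaussian variable is replaced by a uniform one.

**The range $T=o(N)$ is optimal.** If $X$ satisfies (III), then so does $X'_t=X_{(1+1/N)t}$, with the same $b$, $a$, $Z$ and $\Omega$. For $T=cN$,
$$\mathbb P(\tau'>T)=\mathbb P(\tau>T+c).$$
The right sides of (2.3) at times $T$ and $T+c$ differ by the factor $e^{c\operatorname{tr}B_u}\ne1$. So in setting (III), formula (2.3) cannot be extended to times $T\sim cN$, however small $c>0$ is.
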